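\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}

\title{Definite Hermitian Forms over $\Z[t,t^{-1}]$ with Prescribed Finite Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a definite unimodular lattice. Must a closed oriented $4$-manifold with fundamental group $\Z$ and intersection form $L$ split off $S^1\times S^3$? In 1997 Hambleton and Teichner showed that it need not when $L$ is the sum of four squares. We answer the question for every $L$: splitting is forced only in rank at most one, and every other $L$ belongs to infinitely many homotopy types. More generally, we determine for every $n$ which definite Hermitian forms over $\Z[\Z/n]$ are intersection forms of $n$-fold covers of such manifolds. The only obstructions are a determinant condition and a parity condition. In rank at least two, each form satisfying them lifts to nonsingular forms over $\Z[t,t^{-1}]$ of arbitrarily large minimum.
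\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Let $\Lambda=\Z[t,t^{-1}]$, with the involution $\bar t=t^{-1}$. Freedman and Quinn \cite{FQ} reduced the classification of closed oriented topological $4$-manifolds with fundamental group $\Z$ to that of nonsingular Hermitian forms over $\Lambda$. Setting $t=1$ in such a form gives the ordinary intersection form $L$. The manifold \textit{splits}, as the connected sum of $S^1\times S^3$ and a simply connected manifold, exactly when its form is \textit{extended}, that is, isometric to $L\otimes\Lambda$. For which $L$ is this automatic?

In 1997, Hambleton and Teichner \cite{HT} proved that it is automatic when the rank of $L$ exceeds the absolute value of its signature by at least $6$, and they conjectured the same for all indefinite $L$. Using a matrix of Quebbemann, they also found a nonextended form with $L=I_4$, where $I_r$ denotes the sum of $r$ squares. In 2007, Friedl, Hambleton, Melvin, and Teichner \cite{FHMT} showed that the corresponding manifold is not smoothable, by applying Donaldson's theorem to its finite covers. Substituting powers of $t$ for $t$, they obtained infinitely many examples, among them examples for which a given finite cover has the standard form. All of these have $L=I_4$ and contain vectors of norm $2$. (A later conference abstract \cite{Melvin} announces infinite families for ``most'' integral forms; we know of no written account.) Kawauchi \cite{Kawauchi} has given criteria for a definite form to be extended.

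In this paper we settle the question for all definite $L$; indefinite forms are not considered. We do so by solving a more general realization problem, in which one prescribes the intersection form of a finite cover together with its deck transformations. For a form $H$ over $\Lambda$, write $H_n=H/(t^n-1)H$. This is the equivariant intersection form of the $n$-fold cover. The \textbf{minimum} $\min(H)$ is the least self-intersection number of a nonzero class in the universal cover.

\begin{theorem}\label{Main}
Let $n\geq1$, let $R=\Lambda/(t^n-1)$, and let $M$ be a positive definite nonsingular Hermitian form on $R^r$, with $r\geq2$ and Gram matrix $A$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a nonsingular Hermitian form $H$ over $\Lambda$ with $H_n\cong M$.
\item[(ii)] We have $\det A=\eta\bar\eta$ for a unit $\eta$ of $R$, and, if $n$ is even, the coefficient of $t^{n/2}$ in each diagonal entry of $A$ is even.
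\item[(iii)] For every prime $p\equiv1\pmod{4n}$, there is a positive definite nonsingular Hermitian form $H$ over $\Lambda$ with $H_n\cong M$ and $\min(H)\geq p^2$.
\end{enumerate}
\end{theorem}

When $n=1$, condition (ii) always holds. This gives the answer to the opening question.

\begin{corollary}\label{Split}
Let $L$ be a definite unimodular lattice. If $L$ has rank at most $1$, every closed oriented $4$-manifold with fundamental group $\Z$ and intersection form $L$ splits. If $L$ has rank at least $2$, there are infinitely many pairwise homotopy inequivalent such manifolds, none of which splits or is smoothable.
\end{corollary}

\begin{remark}
The lattice may be even or indecomposable; $E_8$ and the Leech lattice are included. Theorem \ref{Main} also shows that Hermite's inequality has no analogue over $\Lambda$: in each rank $r\geq2$, forms of determinant $1$ have unbounded minimum.
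\end{remark}

No finite collection of covers is enough to recognize a definite form of rank at least two.

\begin{corollary}\label{NoTest}
Let $X$ be a closed oriented definite $4$-manifold with $\pi_1(X)=\Z$ and $b_2(X)\geq2$, and let $N\geq1$. There are infinitely many pairwise homotopy inequivalent nonsmoothable closed oriented $4$-manifolds with fundamental group $\Z$ that have the same Kirby--Siebenmann invariant as $X$, and whose covers of degree at most $N$ have the same equivariant intersection forms as those of $X$.
\end{corollary}

There is also a consequence for knotted spheres.

\begin{corollary}\label{Spheres}
Every closed simply connected definite $4$-manifold with $b_2\geq2$ contains infinitely many locally flat $2$-spheres whose complements have fundamental group $\Z$, no two of which are related by a homeomorphism of the manifold.
\end{corollary}

The proof adapts Kneser's neighbor method \cite{Kneser} to $\Lambda$. We first show that a form satisfying (ii) is locally extended. We then use strong approximation to move its difference from an extended form to a single prime $p$. At that prime the difference lifts to $\Lambda$, and a suitably lacunary lift has no short vectors.

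\section{Background}

A \textbf{form} over a commutative ring with involution will mean a finitely generated free module with a nonsingular Hermitian pairing $h$, linear in the first variable. A form over $\Lambda$ is \textbf{positive definite} if its Gram matrix is positive definite at every point of the unit circle. By continuity it suffices to check this at $t=1$. The determinant is then $1$, because the only self-conjugate units of $\Lambda$ are $\pm1$. A form over $R=\Lambda/(t^n-1)$ is positive definite if its Gram matrix is so at every $n$th root of unity.

We write $A^*$ for the conjugate transpose of $A$ and $x\cdot y$ for the pairing on an integral lattice. On $L$, $R$, and $M$, a prime subscript denotes completion, so that $R_\ell=R\otimes\Z_\ell$.

\subsection{The Minimum}
Let $H$ be a positive definite form over $\Lambda$. For $x$ in $H$ or in $H_m$, the \textbf{norm} $\|x\|^2$ is the coefficient of $t^0$ in $h(x,x)$, and $\min(H)$ is the least norm of a nonzero vector. Note that $\min(L\otimes\Lambda)=\min(L)$.

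Fix a basis of $H$, with Gram matrix $A$, and let $|x|^2$ be the sum of the squares of all coefficients of the coordinates of $x$. By compactness there is a $c>0$ with $A(z)\geq cI$ on the unit circle. Averaging over the circle, or over the $m$th roots of unity, gives
\begin{equation}\label{Compare}
\|x\|^2\geq c\,|x|^2 .
\end{equation}

\begin{lemma}\label{Covers}
For all sufficiently large $m$, every nonzero vector of $H_m$ has norm at least $\min(H)$.
\end{lemma}
\begin{proof}
Let $\mu=\min(H)$, let $D$ bound the absolute values of the exponents in $A$, and let $m>(D+1)\mu/c$. Suppose $0\neq x\in H_m$ has norm less than $\mu$. By \eqref{Compare}, fewer than $\mu/c$ powers of $t$ occur in $x$, so some $D$ consecutive exponents modulo $m$ are absent. After multiplying by a power of $t$, we may lift $x$ to $\tilde x\in H$ with exponents in $[0,m-D-1]$. All exponents of $h(\tilde x,\tilde x)$ then have absolute value less than $m$. Hence $\|\tilde x\|^2=\|x\|^2<\mu$, a contradiction.
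\end{proof}

\subsection{Four-Manifolds}
A form $H$ over $\Lambda$ is \textbf{even} or \textbf{odd} according to the parity of $H_1$.

\begin{theorem}\label{FQ}
(Freedman--Quinn) Every form over $\Lambda$ is the intersection form on $\pi_2$ of a closed oriented topological $4$-manifold with fundamental group $\Z$. The Kirby--Siebenmann invariant can be prescribed if the form is odd, and is determined by the signature if it is even. The form and this invariant determine the manifold up to homeomorphism.
\end{theorem}
\begin{proof}
See \cite[Theorem 10.7A]{FQ} and \cite{SW}.
\end{proof}

If the manifold has form $H$, its $n$-fold cover has equivariant intersection form $H_n$, and the ordinary intersection form of the cover is the coefficient of $t^0$ \cite[\S2]{FHMT}. Donaldson \cite{Donaldson} proved that a positive definite intersection form of a closed oriented smooth $4$-manifold, with any fundamental group, is a sum of squares. By Lemma \ref{Covers}, a manifold whose form is nonzero and positive definite with $\min(H)\geq2$ is therefore not smoothable.

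\subsection{Isometries}
We use three families of isometries. If $h(v,v)$ is a unit and $d\bar d=1$, set
\[
\rho(v,d)\,x=x+(d-1)\frac{h(x,v)}{h(v,v)}\,v .
\]
This has determinant $d$, and $\rho(v,-1)$ is the reflection in $v$. A \textbf{hyperbolic pair} is a pair $e,f$ of isotropic vectors with $h(e,f)=1$. Given such a pair and a unit $w$, let $\tau(w)$ send $e$ to $we$ and $f$ to $\bar w^{-1}f$, fixing their orthogonal complement. Its determinant is $w/\bar w$. Finally, if $2$ is invertible, $e$ is isotropic, and $w$ is a vector orthogonal to $e$, the \textbf{Eichler transformation} is
\[
E(e,w)\,x=x+h(x,e)\,w-h(x,w)\,e-\tfrac12h(w,w)h(x,e)\,e .
\]

Over a field with trivial involution, we normalize the spinor norm so that the reflection in $v$ has spinor norm $v\cdot v$. Then $\tau(w)$ has spinor norm $w$. The following results are classical.

\begin{theorem}\label{Classical}\leavevmode
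\begin{enumerate}
\item[(a)] Two nondegenerate quadratic spaces over $\Q$, or Hermitian spaces over a CM field, are isometric if they are isometric at every place.
\item[(b)] Every positive rational number is the spinor norm of a rotation of a given positive definite rational quadratic space of dimension at least $3$.
\item[(c)] For a nondegenerate isotropic quadratic space of dimension at least $3$ over $\Q_p$, the Eichler transformations generate the group of rotations of spinor norm $1$.
\item[(d)] Let $\mathcal G$ be a simply connected semisimple group over $\Q$, each of whose $\Q$-simple factors is isotropic over $\Q_p$. Then $\mathcal G(\Q)\mathcal G(\Q_p)$ is dense in the group of finite adelic points of $\mathcal G$.
\item[(e)] Finitely generated projective $\Lambda$-modules are free.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) is due to Hasse, Minkowski, and Landherr; see \cite[Chapters 6 and 10]{Scharlau}. For the other parts see, in order, \cite[101:8]{OMeara}, \cite[Chapter 6]{HO}, \cite[Theorem 7.12]{PR}, and \cite{Swan}.
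\end{proof}

\section{Local Methods}

Let $R^+$ be the image of $\Z[t+\bar t\,]$ in $R$. It consists of the self-conjugate elements whose coefficient of $t^{n/2}$ is even, the latter condition being empty for odd $n$. It contains $z+\bar z$ and $z\bar z$ for every $z\in R$. Thus the parity condition in Theorem \ref{Main} holds if and only if $h(x,x)\in R^+$ for every $x\in M$.

The ring $R_\ell$ is a product of complete local rings. Grouping conjugate factors, we write it as a product of \textbf{blocks}. Each block is either a local ring stable under the involution or a product of two local rings exchanged by it. The \textbf{principal block} is the one on which $t-1$ lies in the radical.

The first lemma is a standard form of Hensel's lemma; compare \cite{Wall}.

\begin{lemma}\label{Hensel}
Let $S$ be a block with radical $J$. If $A=Y+Y^*$ and $A'=Y'+Y'^*$ are invertible matrices over $S$ with $Y\equiv Y'\pmod J$, then they define isometric forms.
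\end{lemma}
\begin{proof}
Suppose that $Z=Y'-Y$ has entries in $J^k$, and put $G=I+ZA^{-1}$. Then
\[
GAG^*=Y_1+Y_1^*,\qquad Y_1=Y'+ZA^{-1}YA^{-1}Z^*\equiv Y'\pmod{J^{2k}}.
\]
Repeat this step. The product of the matrices $G$ converges because $S$ is $J$-adically complete.
\end{proof}

\begin{lemma}\label{Local}
Let $M$ be a form over $R$ whose Gram matrix $A$ has determinant $1$ and diagonal entries in $R^+$. Let $L$ be the lattice with Gram matrix $A(1)$. Then $M_\ell\cong L\otimes R_\ell$ for every prime $\ell$.
\end{lemma}
\begin{proof}
We work over one block $S$, with radical $J$.

Suppose first that $\ell$ is odd or that $S$ is not principal. There is a $c\in S$ with $c+\bar c=1$: take $c=1/2$ if $\ell$ is odd, and $c=t/(t-\bar t)$ otherwise. If the involution on $S/J$ is nontrivial, forms over $S/J$ are classified by rank. If it is trivial, then $\ell$ is odd, $S/J=\F_\ell$, and forms are classified by rank and determinant. In either case a change of basis gives a Gram matrix $A'\equiv A(1)\pmod J$. Apply Lemma \ref{Hensel} to $cA'$ and $cA(1)$.

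Now let $\ell=2$ and let $S$ be principal, so that $S/J=\F_2$. Put
\[
q=(1-t)(1-\bar t)=2-t-\bar t,
\]
and let $S^+=\Z_2[q]\subseteq S$. This is a complete local ring containing every $h(x,x)$.

If $L$ is even, each diagonal entry of $A$ has the shape $a_0+\sum_{i>0}a_i(t^i+t^{-i})$ with $a_0$ even, and so equals $z+\bar z$ for some $z$. Hence $A=Y+Y^*$ for some $Y$, and Lemma \ref{Hensel} applies to $Y$ and $Y(1)$.

If $L$ is odd, the form modulo $J$ has an orthonormal basis. Lifting this basis and orthogonalizing, we obtain a diagonal form $\langle a_1,\ldots,a_r\rangle$ whose entries are units of $S^+$. Suppose $r\geq 2$, and write $a_1=c(1+qs)$ with $c\in\Z_2^\times$ and $s\in S^+$. The form $\langle a_1,a_2\rangle$ represents both $a_1$ and
\[
a_1+qa_2=c\bigl(1+q(s+a_2/c)\bigr).
\]
One of $s$ and $s+a_2/c$ lies in $J$; call it $s'$. By Hensel's lemma there is a $b\in S^+$ with $b+b^2=s'$, and then
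\[
1+qs'=\bigl(1+b(1-t)\bigr)\bigl(1+b(1-\bar t)\bigr).
\]
So $\langle a_1,a_2\rangle$ represents the constant $c$ and is isometric to $\langle c,a_2'\rangle$ for a unit $a_2'$ of $S^+$. Continuing, we make the first $r-1$ entries constant. Since $\det A=1$, the last entry is a constant times $z\bar z$ for a unit $z$, and rescaling makes it constant too. The form is therefore extended from a $\Z_2$-lattice. Setting $t=1$ shows that this lattice is isometric to $L_2$.
\end{proof}

For even lattices we will also need an integral version of Hilbert's Theorem 90.

\begin{lemma}\label{Ninety}
Let $d\in R_2$ satisfy $d\bar d=1$ and $d(1)=1$, and also $d(-1)=1$ if $n$ is even. Then $d=w/\bar w$ for a unit $w\in R_2$ with $w(1)=1$.
\end{lemma}
\begin{proof}
Let $\delta=t-\bar t$. Since $R_2/(\delta)=\Z_2[t]/(t^{\gcd(2,n)}-1)$, the hypotheses give $d=1+\delta\gamma$ for some $\gamma\in R_2$. The equation $d\bar d=1$ says that $\delta$ annihilates $\gamma-\bar\gamma-\delta\gamma\bar\gamma$. This element is a multiple of $\delta$, so its square is zero. As $R_2$ is reduced, $\gamma-\bar\gamma=\delta\gamma\bar\gamma$. It follows that
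\[
d\bar\gamma=\gamma\qquad\text{and}\qquad d\,(1-\bar\gamma t)=1-\gamma\bar t .
\]
On a local block one of $\gamma$ and $1-\gamma\bar t$ is a unit, and we take it for $w$. On a block with two factors, where $d=(a,b)$, we take $w=(a,1)$. Finally, divide $w$ by $w(1)\in\Z_2^\times$.
\end{proof}

\section{Modifications at One Prime}

Throughout this section, $L$ is a positive definite unimodular lattice of rank $r\geq2$, and $p\equiv1\pmod{4n}$ is prime. Put $P=\Z_p[t,t^{-1}]=\Lambda\otimes\Z_p$. Since $L_p\cong I_r$ and $-1$ is a square in $\Z_p$, the lattice $L_p$ has a basis $e,f,w_1,\ldots,w_{r-2}$ in which $e,f$ is a hyperbolic pair orthogonal to the $w_i$.

For an isometry $u$ of $L\otimes P[1/p]$, define
\[
H(u)=\bigl(L\otimes\Lambda[1/p]\bigr)\cap u(L\otimes P),
\]
and let $u_n$ be the reduction of $u$ modulo $t^n-1$. Let $V=L\otimes R\otimes\Q$.

\begin{lemma}\label{Patch}
The module $H(u)$ is a positive definite form of rank $r$ over $\Lambda$. Its reduction $H(u)_n$ is the lattice in $V$ whose completions are $L\otimes R_\ell$ for $\ell\neq p$ and $u_n(L\otimes R_p)$ at $p$.
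\end{lemma}
\begin{proof}
For some $k$, the module $u(L\otimes P)$ lies between $p^k(L\otimes P)$ and $p^{-k}(L\otimes P)$. Because $\Lambda/p^{2k}=P/p^{2k}$, it follows that $H(u)$ is finitely generated, with
\[
H(u)[1/p]=L\otimes\Lambda[1/p]\qquad\text{and}\qquad H(u)\otimes\Z_p=u(L\otimes P).
\]
The pairing takes values in $\Lambda[1/p]\cap P=\Lambda$. The map $\Lambda\to\Lambda[1/p]\times P$ is faithfully flat, so $H(u)$ is projective and the pairing is nonsingular. It is free by Theorem \ref{Classical}(e), and positive definite by the first equality. Finally, $H(u)_n$ is free over $R$, so it embeds in $V$. The two equalities give its completions.
\end{proof}

\subsection{Lifting Isometries}
The algebra $R\otimes\Q$ is the product of the fields $\Q(\zeta_m)$ for $m\mid n$, and $V$ decomposes accordingly. Let $\mathcal G$ be the product of the following groups, regarded as groups over $\Q$:
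\begin{itemize}
\item the special unitary groups of the factors of $V$ with $m>2$; and
\item if $n$ is even and $r\geq3$, the spin group of the factor $t=-1$.
\end{itemize}
It acts on $V$, trivially on the remaining factors. It is simply connected and semisimple, possibly trivial, and by the choice of $p$ it is split over $\Q_p$.

\begin{lemma}\label{Lift}
Every element of $\mathcal G(\Q_p)$ acts on $V\otimes\Q_p$ as $u_n$ for some isometry $u$ of $L\otimes P[1/p]$.
\end{lemma}
\begin{proof}
Consider the transformations $E(e_0,w)$, where $e_0\in L\otimes\Q_p$ is isotropic and $w\in e_0^\perp\otimes R$. Each of them lifts, because $w$ lifts to $e_0^\perp\otimes\Lambda$. It suffices to show that they generate a group containing the image of $\mathcal G(\Q_p)$.

The algebra $R\otimes\Q_p$ is a product of copies of $\Q_p$, indexed by the $n$th roots of unity $\zeta$. If $w$ is supported on $\{\zeta,\zeta^{-1}\}$, then $E(e_0,w)$ is the identity on the other components. So we may treat these sets one at a time. For $\zeta=-1$ and $r\geq3$, use Theorem \ref{Classical}(c).

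For $\zeta\neq\pm1$, the action on the $\zeta$-component identifies the special unitary group with $\mathrm{SL}(L\otimes\Q_p)$. Taking $w$ to be supported at just one of $\zeta$ and $\zeta^{-1}$, we obtain the maps
\[
x\mapsto x+(x\cdot e)\,a\quad(a\in e^\perp),\qquad x\mapsto x-(x\cdot b)\,f\quad(b\in f^\perp).
\]
These add multiples of the $f$-coordinate to the other coordinates, and multiples of the other coordinates to the $f$-coordinate. Such elementary matrices generate $\mathrm{SL}_r(\Q_p)$.
\end{proof}

\subsection{Removing Short Vectors}
The \textbf{weight} of a Laurent polynomial over $\F_p$ is its number of nonzero terms. Weight is subadditive and submultiplicative. Define
\[
s_k=\sum_{i=1}^k\bigl(t^{5^in}-t^{-5^in}\bigr).
\]
Then $\bar s_k=-s_k$, and $t^n-1$ divides $s_k$.

\begin{lemma}\label{Weight}
If $\alpha\in\F_p[t,t^{-1}]$ is nonzero and has weight at most $B$, then $\alpha s_k$ has weight at least $2k-2B$.
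\end{lemma}
\begin{proof}
Let $T$ be the set of the $2k$ exponents of $s_k$. Expansions in base $5$ with digits from $-2$ to $2$ are unique, so a nonzero integer is a difference of two elements of $T$ in at most two ways. Fix an exponent $j$ of $\alpha$. For each other exponent $j'$, the sets $j+T$ and $j'+T$ share at most two elements. At least $2k-2B$ elements of $j+T$ thus lie in no other such translate, and the corresponding terms cannot cancel.
\end{proof}

\begin{lemma}\label{Raise}
For every isometry $u$ of $L\otimes P[1/p]$, there is an isometry $u'$ with $u'_n=u_n$ and $\min(H(u'))\geq p^2$.
\end{lemma}
\begin{proof}
Let $e'=e/p$ and $f'=pf$, and let $N=H(u\,\tau(p^{-1}))$. Then $N\otimes\Z_p$ has the $P$-basis $ue',uf',uw_1,\ldots,uw_{r-2}$. For $y\in N$, let $\alpha_0,\ldots,\alpha_{r-1}\in\F_p[t,t^{-1}]$ be the reductions modulo $p$ of
\[
h(y,uf'),\quad h(y,uw_1),\ \ldots,\ h(y,uw_{r-2}),\quad h(y,ue').
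\]
By nonsingularity, they all vanish only if $y\in pN$. They are fixed linear combinations of the coordinates of $y$ in a basis of $N$. So by \eqref{Compare} there is a $B$ such that every $\alpha_i$ has weight at most $B$ whenever $\|y\|^2<p^4$.

For positive integers $k_1,\ldots,k_{r-1}$ to be chosen, put
\[
z=\sum_{i=1}^{r-2}s_{k_i}w_i,\qquad E=E\bigl(e',\,z+\tfrac12s_{k_{r-1}}e'\bigr),\qquad u'=uE .
\]
Since $t^n-1$ divides each $s_k$, we have $u'_n=u_n$. Let $v=uEf'$. From the definition of $E$,
\[
Ef'=f'+z+\bigl(s_{k_{r-1}}-\tfrac12h(z,z)\bigr)e',
\]
and therefore
\begin{equation}\label{Pairing}
h(y,v)\equiv\alpha_0-\sum_{i=1}^{r-1}\alpha_is_{k_i}-\tfrac12\alpha_{r-1}h(z,z)\pmod p .
\end{equation}

Suppose that $y\in N\setminus pN$ and $\|y\|^2<p^4$. Let $i$ be the largest index with $\alpha_i\neq0$. If $i=0$, then \eqref{Pairing} is nonzero. If $i\geq1$, the term $\alpha_is_{k_i}$ has weight at least $2k_i-2B$ by Lemma \ref{Weight}. The sum of the other terms has weight bounded in terms of $B$ and $k_1,\ldots,k_{i-1}$; note that the last term of \eqref{Pairing} is present only when $i=r-1$, and that $z$ does not involve $k_{r-1}$. Choosing $k_1,k_2,\ldots,k_{r-1}$ in turn, each sufficiently large, we conclude that
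\begin{equation}\label{Long}
y\in N\setminus pN\ \text{ and }\ h(y,v)\in pP\quad\Longrightarrow\quad\|y\|^2\geq p^4 .
\end{equation}

The isometry $E$ preserves the $P$-span of $e',f',w_1,\ldots,w_{r-2}$, and this span contains $p(L\otimes P)$. Hence $pH(u')\subseteq N$. A nonzero $x\in H(u')$ can thus be written as $x=p^jy$ with $y\in N\setminus pN$ and $j\geq-1$. If $j\geq1$, then $\|x\|^2\geq p^2$ because $\|y\|^2$ is a positive integer. Suppose $j\leq0$. Both $x$ and $v/p=u'f$ lie in $u'(L\otimes P)$, so $h(y,v)=p^{-j}h(x,v)\in pP$. By \eqref{Long},
\[
\|x\|^2\geq p^{-2}\|y\|^2\geq p^2 .\qedhere
\]
\end{proof}

\section{Proofs of Main Results}

It remains to concentrate the difference between $M$ and an extended form at the prime $p$.

\begin{lemma}\label{OnePrime}
Let $M$ and $L$ be as in Lemma \ref{Local}, with $M$ positive definite of rank $r\geq2$, and let $p\equiv1\pmod{4n}$ be prime. Then $M$ is isometric to a lattice in $V$ whose completions are $L\otimes R_\ell$ for $\ell\neq p$ and $g(L\otimes R_p)$ at $p$, for some $g\in\mathcal G(\Q_p)$.
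\end{lemma}
\begin{proof}
Call an isometry \textbf{based} if it is the identity on the factor $t=1$. Let $K_\ell$ be the group of based isometries of $L\otimes R_\ell$.

By Lemma \ref{Local}, positivity, and Theorem \ref{Classical}(a), there is a based isometry $M\otimes\Q\to V$. Its determinant $d$, taken in the given bases, satisfies $d\bar d=1$ and $d(1)=1$. Composing with $\rho(v,d^{-1})$ for a nonzero $v\in L$, we make the determinant $1$. Identify $M$ with its image. By Lemma \ref{Local} again,
\[
M_\ell=g_\ell(L\otimes R_\ell)
\]
for isometries $g_\ell$ of $V\otimes\Q_\ell$, and $\det g_\ell$ is a unit of $R_\ell$ by our normalization. The value $g_\ell(1)$ preserves $L_\ell$. Multiplying on the right by its inverse, we may assume that $g_\ell$ is based.

Two operations on the family $(g_\ell)$ preserve the isometry class of $M$. We may multiply every $g_\ell$ on the left by the same based isometry of $V$, and we may multiply each $g_\ell$ on the right by an element of $K_\ell$. In particular, at any stage we may replace all but finitely many $g_\ell$ by $1$. We use these operations to move every $g_\ell$ into the image of $\mathcal G(\Q_\ell)$.

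Call $\ell$ \textbf{ordinary} unless $\ell=2$ and $L$ is even. If $\ell$ is ordinary, $L_\ell$ contains a vector $v_\ell$ of unit norm. If $L$ is even, then $r\geq8$ and $L_2$ contains a hyperbolic pair, which we use to define $\tau$ at $2$.

\medskip
\textit{Determinants.} If $L$ and $n$ are even and $\det g_2$ takes the value $-1$ at $t=-1$, multiply on the left by $\rho(v,t)$. Now, whenever $L$ is even, Lemma \ref{Ninety} gives $\det g_2=w/\bar w$ with $w(1)=1$, and we multiply $g_2$ on the right by $\tau(w)^{-1}$. At each ordinary prime, multiply on the right by $\rho(v_\ell,\det g_\ell)^{-1}$. We then have $\det g_\ell=1$ for every $\ell$. If $n$ is odd, every $g_\ell$ is now in the image of $\mathcal G(\Q_\ell)$.

\medskip
\textit{The factor $t=-1$, for $r\geq3$.} Let $n$ be even, and let $\theta_\ell$ be the spinor norm of the rotation $g_\ell(-1)$. We must make every $\theta_\ell$ trivial while keeping the determinants equal to $1$. Only finitely many $\theta_\ell$ have odd valuation. By Theorem \ref{Classical}(b), multiplying on the left by a rational rotation of the factor $t=-1$ makes every $\theta_\ell$ the class of a unit.

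Suppose $L$ is even. If $\theta_2\equiv3\pmod4$, multiply on the left by $\rho(v,t^{-2})$, on the right by $\tau(t)$ at $2$, and on the right by $\rho(v_\ell,t^2)$ at each odd $\ell$. The determinants remain $1$, the class $\theta_2$ changes sign, and the other $\theta_\ell$ are unchanged. If now $\theta_2\equiv5\pmod8$, multiply $g_2$ on the right by $\tau(w)$, where $w$ equals $3-t-\bar t$ on the principal block of $R_2$ and $1$ on the other blocks. This $w$ is a self-conjugate unit with $w(1)=1$ and $w(-1)=5$. So $\theta_2$ becomes trivial.

At an ordinary prime, for $a,b\in L_\ell$ of unit norm, the element
\begin{equation}\label{TwoShifts}
\rho(a,t)\,\rho(b,t)^{-1}\in K_\ell
\end{equation}
has determinant $1$, and its value at $t=-1$ has spinor norm $(a\cdot a)(b\cdot b)$. These products generate all unit square classes. Indeed, for odd $\ell$ the lattice $L_\ell$ represents every unit. For $\ell=2$ it contains a form $\langle c_1,c_2,c_3\rangle$ with unit entries. The ratio of $c_1+4c_2$ to $c_1$ is $5$ modulo $8$, and the units $c_1$, $c_2$, $c_3$, $c_1+c_2+c_3$ are not all congruent modulo $4$. Thus every $\theta_\ell$ can be made trivial, and then $g_\ell(-1)$ comes from the spin group.

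\medskip
\textit{The factor $t=-1$, for $r=2$.} Again let $n$ be even. Here $L\cong I_2$, which we identify with $\Z[i]$. Write $z'$ for the Gaussian conjugate of $z$. By Hilbert's Theorem 90, the rotation $g_\ell(-1)$ is multiplication by $z_\ell/z_\ell'$ for some $z_\ell\in(\Q(i)\otimes\Q_\ell)^\times$, and we may take almost all $z_\ell$ to be $1$. Since $\Z[i]$ is a principal ideal domain, there is a $z\in\Q(i)^\times$ such that $a_\ell=z_\ell/z$ is a unit of $\Z[i]\otimes\Z_\ell$ for every $\ell$. Remove the rational rotation $z/z'$ on the left. The remaining rotation $a_\ell/a_\ell'$ is the value at $t=-1$ of \eqref{TwoShifts} with $a=a_\ell$ and $b=1$, so we remove it on the right. Now $g_\ell(-1)=1$ for every $\ell$.

\medskip
In all cases, $(g_\ell)$ may now be taken to be the image of a finite adelic point of $\mathcal G$. The adelic points preserving every $L\otimes R_\ell$ form an open subgroup. By Theorem \ref{Classical}(d), our point is a product $\gamma gk$ with $\gamma\in\mathcal G(\Q)$, $g\in\mathcal G(\Q_p)$, and $k$ in that subgroup. The lattice $\gamma^{-1}M$ has the required completions.
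\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Clearly (iii) implies (i). Assume (i). The form $H$ is positive definite at $t=1$, so it has determinant $1$. Hence the determinant of $M$ in any basis is $\eta\bar\eta$ for a unit $\eta$. Each value $h(x,x)$ on $M$ is the image of a self-conjugate element of $\Lambda$, and so lies in $R^+$. This proves (ii).

Assume (ii), and let $p\equiv1\pmod{4n}$ be prime. Multiplying one basis vector by $\eta^{-1}$, we may suppose that $\det A=1$; the diagonal entries remain in $R^+$. Let $g$ be given by Lemma \ref{OnePrime}. By Lemma \ref{Lift}, it acts as $u_n$ for an isometry $u$ of $L\otimes P[1/p]$. By Lemma \ref{Raise}, we may choose $u$ so that $\min(H(u))\geq p^2$. Lemma \ref{Patch} gives $H(u)_n\cong M$, which proves (iii).
\end{proof}

For the corollaries, we reverse orientations if necessary so that all forms are positive definite. The minimum is unchanged by the automorphism $t\mapsto t^{-1}$, and a homotopy equivalence between manifolds of positive signature preserves orientation. So the minimum is a homotopy invariant.

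\begin{proof}[Proof of Corollary \ref{Split}]
A positive definite form of rank at most $1$ over $\Lambda$ is $0$ or $\langle1\rangle$. It is extended, and the manifold splits by Theorem \ref{FQ}. In rank at least $2$, Theorem \ref{Main} with $n=1$ gives forms $H$ with $H_1\cong L$ and infinitely many different minima, all greater than $\min(L)$. None is extended. Realize them by Theorem \ref{FQ}. The resulting manifolds are pairwise homotopy inequivalent, and they are not smoothable because their minima are at least $2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{NoTest}]
Let $H$ be the form of $X$ and let $n=N!$. The form $M=H_n$ satisfies (i), and hence (iii). An isometry of reductions modulo $t^n-1$ induces one modulo $t^m-1$ for each $m\leq N$. Realize the forms from (iii) with the Kirby--Siebenmann invariant of $X$, and conclude as before.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Spheres}]
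Let $Y$ be the given manifold and $L$ its intersection form. Take the manifolds $X$ constructed for Corollary \ref{Split}, with the Kirby--Siebenmann invariant of $Y$. Surgery on a circle generating $\pi_1(X)$ gives a simply connected manifold with the same intersection form and Kirby--Siebenmann invariant. It is homeomorphic to $Y$ by Freedman's classification \cite[Theorem 10.1]{FQ}. The sphere introduced by the surgery is locally flat, and its complement has fundamental group $\Z$. Surgery on this sphere recovers $X$. By uniqueness of normal bundles \cite[\S9.3]{FQ}, equivalent spheres give homeomorphic manifolds $X$, so the spheres are pairwise inequivalent.
\end{proof}

\section{An Example}

The forms produced by Lemma \ref{Raise} have entries of very large degree. For $L=I_2$, a small nonextended form can be obtained by a modification at the prime $2$. This is Construction A of \cite[Chapter 7]{CS}, applied to a convolutional code. Let
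\[
a=1-t+t^3\qquad\text{and}\qquad b=1-t^2+t^3=t^3\bar a .
\]
Since $(1+t)b-ta=1$, the vectors $(a,b)$ and $(1+t,t)$ form a basis of $\Lambda^2$. Give $\Lambda^2$ one half of the standard Hermitian pairing, and let $H$ be the span of $(a,b)$ and $2(1+t,t)$. Its Gram matrix is
\[
\begin{bmatrix}
3-t-t^{-1}-t^2-t^{-2}+t^3+t^{-3} & \ 2t^{-1}-2t+2t^2+t^3\\[2pt]
2t-2t^{-1}+2t^{-2}+t^{-3} & 6+2t+2t^{-1}
\end{bmatrix}.
\]
Halving the pairing divides the determinant by $4$, and doubling a basis vector multiplies it by $4$. So the determinant is $1$. At $t=1$ the matrix becomes
\[
\begin{bmatrix}1&3\\3&10\end{bmatrix},
\]
which is equivalent to $I_2$.

\begin{lemma}
This form has $\min(H)=2$.
\end{lemma}
\begin{proof}
The module $H$ consists of the vectors congruent modulo $2$ to a multiple $\lambda(a,b)$, and $\|x\|^2$ is half the sum of the squares of the coefficients of $x\in\Lambda^2$. If $\lambda\equiv0\pmod2$ and $x\neq0$, that sum is at least $4$. Otherwise, neither $\lambda a$ nor $\lambda b$ is zero or a monomial modulo $2$, so each coordinate of $x$ has at least two odd coefficients. Again the sum is at least $4$. The vector $(2,0)$ attains the bound.
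\end{proof}

Thus $H$ is not extended. By Theorem \ref{FQ} it is the form of a nonsmoothable manifold with vanishing Kirby--Siebenmann invariant and with the fundamental group and ordinary intersection form of $(S^1\times S^3)\,\#\,\mathbb{CP}^2\,\#\,\mathbb{CP}^2$.

\end{document}
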